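\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{A Simple PTAS for Uniformly Related Machines\\ with Setup Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jansen, Maack and M\"acker showed that makespan minimization on uniformly related machines has a polynomial-time approximation scheme even if the jobs come in classes and every machine pays a setup for each class it processes.
We give a short, self-contained proof of this result.
Our algorithm treats the classes in order of decreasing setup size, one job at a time, and merges all machines with much free space into a single pool.
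A partial solution is then described by one number and a multiset in which only constantly many multiplicities can vary.
The running time on $m$ machines is $(m+1)^{O(1/\eps^4)}$ times a fixed polynomial in the input size.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the problem of assigning jobs to machines of different speeds so that the last machine finishes as early as possible.
The jobs are divided into classes, and a machine has to be set up for a class before it can process any of its jobs.
The cost of a job therefore depends on which other jobs share its machine.

The main result of Jansen, Maack and M\"acker~\cite{JMM} is a polynomial-time approximation scheme (PTAS) for this problem.
Their algorithm moves through overlapping groups of speeds, from slow to fast.
Much of their proof deals with jobs that are passed on to later groups and with the setups these jobs will need.
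The purpose of this paper is to show that this work can be avoided by organizing the algorithm around setup sizes instead of speeds.

\subsection{Model \& Notation}
\label{sec:model}

An instance $I$ consists of $m$ machines with speeds $v_i>0$ and of $n$ jobs, which are partitioned into nonempty classes $1,\dots,K$.
Job $j$ has a size $p_j\geq 0$ and belongs to class $k_j$, and class $k$ has a setup size $s_k\geq 0$.
All numbers are rational, and $|I|$ is the encoding length.
A \emph{schedule} $\sigma$ maps jobs to machines.
We measure the \emph{load} of machine $i$ in size rather than in time:
\[
L_i=\sum_{j\in\sigma^{-1}(i)}p_j+\sum_{k\in\{k_j\,:\,j\in\sigma^{-1}(i)\}}s_k .
\]
The \emph{makespan} of $\sigma$ is $\max_i L_i/v_i$, and $\OPT(I)$ is the smallest makespan of any schedule.
A PTAS finds, for every fixed $\eps>0$, a schedule of makespan at most $(1+\eps)\OPT(I)$ in polynomial time.
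It is \emph{efficient} (an EPTAS) if the degree of the polynomial does not depend on $\eps$.

\subsection{Related Work}
\label{sec:related}

\emph{Uniformly Related Machines.}
Without setups, the first PTAS is due to Hochbaum and Shmoys~\cite{HS88}.
It guesses the makespan and solves a packing problem with slightly enlarged bins, following their dual approximation method~\cite{HS87}.
Jansen obtained an EPTAS~\cite{Jansen10} and has recently reduced the running time to $2^{O((1/\eps)\log(1/\eps))}+O(n)$~\cite{Jansen26}.

\emph{Setup Times.}
On identical machines, M\"acker et al.~\cite{MMMR} gave constant factor approximations for equal setup sizes.
For arbitrary setup sizes, Jansen and Land~\cite{JL} gave a PTAS, and Jansen et al.~\cite{JKMR} gave an EPTAS based on $n$-fold integer programming.
For uniformly related machines, the only proof of a PTAS that we know of is that of~\cite{JMM}, whose running time is $(nmK)^{\poly(1/\eps)}$.
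The same paper contains results on unrelated machines.
These are independent of the PTAS and are not treated here.

\emph{Techniques.}
We use several known ideas, all of which are proved below.
From~\cite{JMM} we take the observations that a setup is negligible next to a much larger job and that each class needs careful treatment only in a bounded range of scales.
Counting machines by their load and a setup flag, and inserting small objects greedily before adding the missing setups, also appear there; the dynamic program of~\cite{JMM} in turn builds on~\cite{JL}.
Summarizing the slack of large bins by its total volume goes back to~\cite{HS88}.
Our rounding is that of G\'alvez, Soto and Verschae~\cite{GSV}, who adapted it from~\cite{HS88}.
Gluing tiny jobs together and discarding dominated states are folklore.

\subsection{Our Results}
\label{sec:results}

In Section~\ref{sec:uniform} we prove that the problem has a PTAS with running time $(m+1)^{O(1/\eps^4)}\poly(|I|)$, for arbitrary speeds, job sizes and setup sizes (Theorem~\ref{thm:main}).
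The proof does not rely on any earlier result.

Two changes make it short.
First, a job that is much larger than its setup is moved to a class of its own before anything else happens, so that every class lives on a single scale.
Second, the classes are scheduled from the largest scale to the smallest, and a machine is merged into the pool according to its \emph{remaining free space}.
Consequently, no job is ever postponed, and the dynamic program does not have to remember any speeds.

The speed groups of~\cite{JMM} are no longer needed, nor are native and core groups, the distinction between core and fringe jobs and machines, or the three kinds of fractional jobs.
We also do not have to bound the ratio of the speeds or the number of distinct job sizes.
As a by-product, the exponent becomes smaller: the state count in~\cite{JMM} contains the factors $n^{O(1/\eps^{8})}$ and $m^{O(\eps^{-12}\log(1/\eps))}$.

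\section{Uniformly Related Machines}
\label{sec:uniform}

Let $\eps\in(0,1]$ be the desired accuracy, and let $\delta$ be the largest power of two with $\delta\leq\eps/18$.
The algorithm has three steps:
\begin{enumerate}
\item Modify the instance so that the jobs of each class are measured in a unit tied to its setup size (Lemma~\ref{lem:normal}).
\item For a guess of the makespan, search for a relaxed schedule, in which machines with much free space act as a single machine (Lemma~\ref{lem:dp}).
\item Turn the relaxed schedule into a schedule (Lemma~\ref{lem:relaxed}).
\end{enumerate}

\paragraph{Preliminaries.}

For $x>0$ we define the \emph{unit} $u(x)=\delta^2\,2^{\lfloor\log_2x\rfloor}$.
It is a power of two, so
\begin{equation}
\label{eq:unit}
\delta^2x/2<u(x)\leq\delta^2x,
\qquad\text{and}\qquad
u(y)\text{ divides }u(x)\text{ whenever }y\leq x .
\end{equation}
We call $x$ \emph{round} if it is an integer multiple of $u(x)$.
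Rounding $x$ up to a multiple of $u(x)$ increases it by a factor of at most $1+\delta^2$.
The result is round, because it either has the same unit as $x$ or is a power of two.

We will twice distribute a list of items over a list of bins, where sizes and budgets are nonnegative.
The \emph{greedy rule} puts the items, in order, into the first bin until their total size exceeds its budget, then continues with the second bin, and so on.
Each bin thus receives a block of consecutive items and exceeds its budget by at most the size of the last one.

\begin{lemma}
\label{lem:greedy}
Let $h\geq1$.
If the total size of the first $t$ items is at most the total budget of the first $h$ bins, then the greedy rule places these items in these bins.
\end{lemma}
\begin{proof}
Otherwise, each of the first $h$ bins exceeds its budget before item $t$ is reached.
Then the first $t-1$ items alone are larger than the total budget.
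\end{proof}

\paragraph{Simplification Steps.}

We call an instance \emph{normal} if, for every class $k$, the setup size $s_k$ is positive and round, and the size of each job of the class is a multiple of $u(s_k)$ and at most $s_k/\delta$.
We transform $I$ into an instance $I'$ as follows, where each step refers to the sizes left by the previous one.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item Move each job $j$ with $p_j>s_{k_j}/\delta$ to a new class of its own. This class gets setup size $s_{k_j}+p_j$, and the job gets size $0$.
Then delete all empty classes, and all classes with setup size $0$. The jobs of the latter have size $0$ and can be put anywhere.
\item Round each setup size $s_k$ up to a multiple of $u(s_k)$.
\item While some class $k$ has two jobs of size at most $\delta s_k$, glue them into one job whose size is the sum of theirs.
\item Round the size of each job of class $k$ up to a multiple of $u(s_k)$.
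\end{enumerate}

\begin{lemma}
\label{lem:normal}
The instance $I'$ is normal and satisfies $\OPT(I')\leq(1+\delta)^5\,\OPT(I)$.
Every schedule for $I'$ yields a schedule for $I$ whose makespan is no larger.
\end{lemma}
\begin{proof}
After (S1), all setup sizes are positive and all jobs of class $k$ have size at most $s_k/\delta$.
This bound survives (S2), which makes $s_k$ round.
It survives (S3) since $2\delta\leq1/\delta$, and (S4) since $s_k/\delta$ is a multiple of $u(s_k)$.
So $I'$ is normal.
Undoing the steps never increases a load; for (S1), this is because each moved job has paid for a copy of its original setup.

It remains to take a schedule for $I$ through the four steps and to bound the growth of each load.
Step (S1) adds at most $s_{k_j}\leq\delta p_j$ for each moved job $j$, which costs a factor of $1+\delta$.
Step (S2) costs a factor of $1+\delta^2$.

In (S3), call the jobs of class $k$ with size at most $\delta s_k$ \emph{tiny}.
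They are replaced by jobs of size at most $2\delta s_k$ with the same total size.
We distribute these by the greedy rule over the machines that held tiny jobs of class $k$, where the budget of a machine is the total size of those tiny jobs.
By Lemma~\ref{lem:greedy}, all of them are placed.
A machine gains at most $2\delta s_k$, and only if it already pays $s_k$.
Over all classes, this costs a factor of $1+2\delta$.

Step (S4) adds at most $\delta^2s_k$ to each job $j$ of class $k$.
If $p_j>\delta s_k$, this is at most $\delta p_j$.
By (S3), the class has at most one other job, and we charge its increase to the setup on its machine.
This costs a factor of $1+\delta$.
The product of the four factors is at most $(1+\delta)^5$.
\end{proof}

\paragraph{Relaxed Schedule.}

Consider a normal instance together with a round \emph{capacity} $c_i>0$ for each machine $i$.
We number the classes so that $s_1\geq\dots\geq s_K$, and the jobs class by class in this order.

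The following process places the jobs into \emph{bins}.
The bins are the \emph{open} machines and one additional bin, the \emph{pool}.
Each bin has an amount of \emph{free space} and may carry a \emph{mark}, which records that it has paid the current setup.
At the start, every machine $i$ is open with free space $c_i$, and the pool has free space $0$.
Phase $k=1,\dots,K$ consists of two parts.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item Erase all marks. \emph{Close} every open machine whose free space is at least $s_k/\delta^2$, and add its free space to that of the pool.
\item For each job $j$ of class $k$ in turn, choose a bin. If the bin is unmarked, mark it and subtract $s_k$ from its free space. In either case, subtract $p_j$.
\end{enumerate}
A \emph{relaxed schedule} is a sequence of choices for all jobs under which no free space ever becomes negative.

\begin{lemma}
\label{lem:relaxed}
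If some schedule has $L_i\leq c_i$ for all $i$, then a relaxed schedule exists.
Conversely, any relaxed schedule can be turned in polynomial time into a schedule with $L_i\leq(1+2\delta)c_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a schedule with $L_i\leq c_i$ for all $i$.
For job $j$, we choose machine $\sigma(j)$ if it is open, and the pool otherwise.
At any moment, let $f_i\geq0$ be $c_i$ minus the load of $i$ when $\sigma$ is restricted to the jobs placed so far.
An open machine $i$ has free space exactly $f_i$.
We claim that the pool has free space at least $F=\sum_{i\text{ closed}}f_i$.
Closing a machine raises both quantities by the same amount.
Putting job $j$ into the pool lowers both by $p_j$.
If the pool also pays $s_k$, then $j$ is the first job of class $k$ that $\sigma$ assigns to a closed machine, so $F$ drops by $s_k$ as well.
Any further setups lower only $F$.
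This proves the claim, and hence no free space becomes negative.

Now let a relaxed schedule be given.
Every job for which a machine was chosen stays on that machine.
A machine that is never closed then has load at most $c_i$.
A closed machine $i$ has load $c_i-r_i$ so far, where $r_i$ is its free space at the time of closing.

We list the items that the pool has paid for in chronological order: for each class that uses the pool, one setup followed by its jobs in the pool.
We distribute this list by the greedy rule over the closed machines, taken in order of closing and with budgets $r_i$.
The free space of the pool is nonnegative at the end of each phase $k$.
So the items of classes $1,\dots,k$ have total size at most the total budget of the machines closed in phases $1,\dots,k$.
If there are any such items, then there is such a machine, because setup sizes are positive.
By Lemma~\ref{lem:greedy}, these items are placed on these machines.

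It follows that all items are placed, and that a machine $i$ closed in phase $k$ receives only items of classes $k'\geq k$.
Every setup or job of such a class has size at most
\[
s_{k'}/\delta\leq s_k/\delta\leq\delta r_i .
\]
The block received by $i$ therefore has size at most $r_i+\delta r_i$.
Since it consists of consecutive items, it contains the setup of each of its classes, except possibly the first.
Adding this one setup gives $L_i\leq(c_i-r_i)+r_i+2\delta r_i\leq(1+2\delta)c_i$.
\end{proof}

\paragraph{Dynamic Program.}

A \emph{state} of the process consists of the current bins with their free spaces and marks.
Its \emph{profile} consists of the mark of the pool and the multiset of the pairs (free space, mark) of the open machines.
Thus a profile forgets the names of the machines and the free space of the pool.

Let $\mathcal S_0$ contain only the initial state.
For $j=1,\dots,n$, we compute $\mathcal S_j$ from $\mathcal S_{j-1}$ as follows.
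If $j$ is the first job of its class, we apply (P1) to every state.
Then we try, for every state, each of the at most $m+1$ bins for job $j$, and discard the results with a negative free space.
Among the remaining states with the same profile, we keep only one whose pool has the most free space.
With each state we store the choices that led to it.

\begin{lemma}
\label{lem:dp}
If a relaxed schedule exists, then $\mathcal S_n$ is nonempty, and each of its states provides one.
Moreover, $|\mathcal S_j|\leq2(m+1)^{4/\delta^4}$ for all $j$.
\end{lemma}
\begin{proof}
The rules (P1) and (P2) see a machine only through its free space and its mark, and more free space in the pool never rules out a choice.
So if a discarded state can be completed to a relaxed schedule, then so can the state kept in its place, by the same choices up to renaming the open machines.
By induction, if a relaxed schedule exists, then every $\mathcal S_j$ contains a state that can be completed.
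This proves the first statement.

For the second, let $j\geq1$ and $k=k_j$, and consider a state in $\mathcal S_j$.
All setup sizes of the phases so far are at least $s_k$.
Hence a machine with $c_i<s_k$ has been neither used nor closed, and it contributes the same pair to every profile.

Now let $i$ be an open machine with $c_i\geq s_k$.
Its capacity is round, and the instance is normal.
By~\eqref{eq:unit}, both $c_i$ and all sizes subtracted from it are therefore multiples of $u(s_k)$.
Since $i$ was not closed in phase $k$, its free space is less than $s_k/\delta^2<(2/\delta^4)\,u(s_k)$.
This leaves at most $2/\delta^4$ values for the free space, and at most $4/\delta^4$ pairs.
The profile is determined by the multiplicities of these pairs, each between $0$ and $m$, and by the mark of the pool.
\end{proof}

All that is left is to guess the makespan.

\begin{theorem}
\label{thm:main}
Scheduling with setup times on uniformly related machines has a PTAS.
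For every $\eps\in(0,1]$, a schedule with makespan at most $(1+\eps)\OPT(I)$ can be computed in time $(m+1)^{O(1/\eps^4)}\poly(|I|)$.
\end{theorem}
\begin{proof}
We compute $I'$ and assume that it has at least one class, as otherwise every schedule has makespan $0$.
Let $U=(\sum_jp_j+\sum_ks_k)/\max_iv_i$, with the sizes of $I'$.
Then $U/m\leq\OPT(I')\leq U$, since some machine carries at least a $1/m$ fraction of the total size, and since all jobs can be put on a fastest machine.

For $t=0,1,2,\dots$ we set $T=(1+\delta)^tU/m$, obtain $c_i$ by rounding $Tv_i$ up to a multiple of $u(Tv_i)$, and run the dynamic program.
We stop as soon as it finds a relaxed schedule.
By Lemmas~\ref{lem:relaxed} and~\ref{lem:dp}, this happens at the latest for the first $T\geq\OPT(I')$.
So we stop with $t\leq\lceil\log_{1+\delta}m\rceil$ and $T\leq(1+\delta)\OPT(I')$.
Lemmas~\ref{lem:relaxed} and~\ref{lem:normal} then give a schedule for $I$ with makespan at most
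\[
(1+2\delta)(1+\delta^2)\,T\leq(1+\delta)^4\,\OPT(I')\leq(1+\delta)^9\,\OPT(I),
\]
and $(1+\delta)^9\leq e^{\eps/2}\leq1+\eps$.
All numbers that occur have length polynomial in $|I|$ and $1/\delta$.
The running time thus follows from Lemma~\ref{lem:dp} and $\delta>\eps/36$.
\end{proof}

\end{document}
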